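\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\def\C{\mathbb C}
\def\d{\mathrm d}
\def\e{\mathrm e}
\def\1{\mathbf 1}
\def\id{\mathrm{Id}}
\def\pa{\partial}
\def\db{\overline\partial}
\def\K{\mathcal K}
\def\CC{\mathcal C}
\def\BB{\mathcal S}
\def\I{\mathcal I}
\def\HH{\mathscr H}
\def\SP{\mathfrak S}
\def\wt{\widetilde}
\def\bt{\pmb t}
\def\bs{\pmb s}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\title{Integrable operators and $\db$-problems with square integrable data:\\
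$\tau$-function, sharp bounds and KP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We attach a $\tau$-function to the problem $\db\Gamma=\Gamma M$ for an arbitrary square integrable
$r\times r$ matrix $M$ on the plane. It is a principal value Hilbert--Carleman determinant of an
integrable operator $\K$. It is entire in $M$, it vanishes exactly when the problem has no solution,
and its logarithmic differential is the Malgrange one form. This removes the hypotheses of nilpotency,
smoothness and compact support from a theorem of Bertola, Grava and Orsatti. We prove that
$|\tau|\le\exp(\|M\|^2/2\pi)$ and that any $k$ eigenvalues of $\K$ satisfy
$|\kappa_1+\dots+\kappa_k|^2\le k\|M\|^2/\pi$. Both bounds are sharp, and the extremals of the second
are given by the harmonic maps into $U(r)$. In particular the $\db$-problem is solvable whenever
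$\|M\|^2<\pi$, and $\pi$ is the best constant. Compactly supported data give entire $\tau$-functions
of the $r$-component KP hierarchy.
\end{abstract}

\section{Introduction}

Many $\tau$-functions of integrable systems are determinants of integral operators. Their analysis often
starts from the discovery of Its, Izergin, Korepin and Slavnov \cite{IIKS} that a Riemann--Hilbert problem
computes the resolvent of a kernel $f^T(z)g(w)/(z-w)$ on a contour. Bertola, Grava and Orsatti \cite{BGO}
carried this theory from contours to planar domains. They study the operator
\begin{equation}\label{K}
\K[\varphi](z)=\iint\frac{f^T(z)\,g(w)}{z-w}\,\varphi(w)\,\d^2w ,
\end{equation}
where $f,g$ are smooth $r\times n$ matrices on a compact domain, extended by zero, and
\begin{equation}\label{nil}
f^Tg\equiv0\equiv(\db f)^Tg .
\end{equation}
They prove that $\id-\K$ is invertible exactly when the $\db$-problem
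\begin{equation}\label{dbar}
\db\Gamma=\Gamma M,\qquad \Gamma(\infty)=\1,\qquad M=\pi fg^T,
\end{equation}
has a solution. They also prove that the Hilbert--Carleman determinant satisfies
$\delta\log\det_2(\id-\K)=\omega$, where $\delta$ is the differential in the deformation parameters and
\begin{equation}\label{omega}
\omega=-\frac1\pi\iint\tr\big(\Gamma^{-1}\pa\Gamma\;\delta M\big)\,\d^2z
\end{equation}
is the Malgrange one form. Condition \eqref{nil} forces $M^2=0$. For smooth traceless $M$ they show that
$\omega$ is still closed and, when $r=2$, that $\exp\int\omega$ is a KP $\tau$-function. They remark that
this more general $\tau$-function need not come from a Hilbert--Carleman determinant.

Subsequent work has kept the nilpotent structure. Solvability for the data of a focusing NLS soliton gas
is proved in \cite{BGO2}, and a derivative NLS gas is studied in \cite{WW}. The contour theory has been
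extended to higher genus in \cite{BR}.

Our aim is to treat every matrix $M$ in the Hilbert space $\HH=L^2(\C,\mathrm{Mat}(r\times r,\C))$, with
norm $\|M\|^2=\iint\tr MM^*\,\d^2z$, and to find the optimal estimates in this class. Each such $M$ can be
written as $\pi fg^T$ with $f,g\in L^4$. No other condition is imposed on $f$ and $g$. We obtain the
following.

\begin{itemize}
\item In Sections~\ref{s2} and~\ref{s3} we show that, if $\K_\varepsilon$ is the operator \eqref{K} with
kernel restricted to $\varepsilon<|z-w|<1/\varepsilon$, then
\[
\tau(M)=\lim_{\varepsilon\to0}{\det}_2(\id-\K_\varepsilon)
\]
exists, depends only on $M$, and is entire on $\HH$. It is nonzero exactly when the $\db$-problem is
solvable, and then $\delta\log\tau=\omega$ (Theorems~\ref{thm:det} and~\ref{thm:main}). The resolvent
formula of \cite{BGO} remains valid, and under \eqref{nil} we recover $\tau=\det_2(\id-\K)$.

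\item In Section~\ref{s4} we prove that
\begin{equation}\label{bounds}
|\tau(M)|\le\exp\frac{\|M\|^2}{2\pi},\qquad\quad
|\kappa_1+\dots+\kappa_k|^2\le\frac k\pi\,\|M\|^2
\end{equation}
for any $k$ eigenvalues of $\K$, and we find all cases of equality (Theorems~\ref{thm:gauss}
and~\ref{thm:eig}). Those of the second inequality come from harmonic maps $\C\to U(r)$ of finite energy.
It follows that \emph{the $\db$-problem is solvable whenever $\|M\|^2<\pi$}. For $r\ge2$ the constant
$\pi$ is optimal, even among the operators of \cite{BGO}.

\item In Section~\ref{s5} we show that every compactly supported $M_0\in\HH$ generates a solution of the
$r$-component KP hierarchy whose $\tau$-functions are entire in the times.
\end{itemize}

Several ingredients are known in other forms. For smooth data on a compact surface, holomorphic
determinants of Cauchy--Riemann operators go back to Quillen \cite{Q} and, in physics, to Polyakov and
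Wiegmann \cite{PW}. Dang \cite{D} expresses such determinants through the regularized determinants
$\det_p$. Perry \cite{P} uses a renormalized determinant for the $\db$-system of the Davey--Stewartson
equation. Sharp \cite{Sh} constructs local holomorphic frames for $L^2$ connections under a structural
condition.

For smooth $M$, the computation behind the first bound in \eqref{bounds} is a version of the positivity of
Donaldson's functional \cite{Do}, or of the Wess--Zumino--Witten action in triangular coordinates
\cite{GK}. We claim no novelty for that mechanism. For smooth $M$ one can also bound $\dim\ker(\id-\K)$ by
the Chern--Weil formula for subbundles, but this does not control algebraic multiplicities or sums of
eigenvalues. Our route to the second bound is modelled on the trace formulae of \cite{ZF}, and the equality
case uses Uhlenbeck's loop of flat connections \cite{U}. A sharp criterion for Dirac zero modes in
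dimension at least three is due to Frank and Loss \cite{FL}. To our knowledge, the theory on all of $\HH$
and the eigenvalue inequality with its extremals are new.

\section{Integrable operators and $\db$-problems in $L^2$}\label{s2}

We write $\pa=\pa_z$, $\db=\pa_{\bar z}$, $B_R=\{|z|<R\}$ and $|X|^2=\tr XX^*$. Double integrals are taken
over $\C$ against the area measure unless stated otherwise. We denote the operator trace by $\Tr$ and the
Schatten classes by $\SP_p$. The Cauchy and Beurling transforms are
\[
\CC h(z)=\frac1\pi\iint\frac{h(w)}{z-w}\,\d^2w,\qquad
\BB=\lim_{\varepsilon\to0}\BB_\varepsilon,\qquad
\BB_\varepsilon h(z)=-\frac1\pi\iint_{\varepsilon<|z-w|<1/\varepsilon}\frac{h(w)}{(z-w)^2}\,\d^2w .
\]
For $h\in L^{4/3}$ we have $\CC h\in L^4$, $\db\CC h=h$ and $\pa\CC h=\BB h\in L^{4/3}$. On $L^2$ the limit
defining $\BB$ is strong, $\BB$ is unitary, and $\iint h_1\BB h_2=\iint h_2\BB h_1$. See
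\cite[Chapter 4]{AIM}.

Let $\I=(-\Delta)^{-1/4}$ and let $V$ be the bounded Fourier multiplier $2|\xi|/(i\xi)$, $\xi\in\C$, so that
$\CC=\I V\I$. By Cwikel's theorem \cite[Chapter 4]{Si}, for $h\in L^4$ the operators $h\I$ and $\I h$ lie in
the weak Schatten class $\SP_{4,\infty}$, and
\begin{equation}\label{cwikel}
\|h\I\|_{\SP_6}+\|\I h\|_{\SP_6}\le c\,\|h\|_{L^4}.
\end{equation}
From now on $f,g$ are arbitrary $r\times n$ matrices in $L^4(\C)$, and $M=\pi fg^T$. Every $M\in\HH$ arises
in this way: take $g=|M|^{1/2}\1$ and $f=M/(\pi|M|^{1/2})$. The operator \eqref{K} on $L^2(\C)\otimes\C^n$
factorizes as
\begin{equation}\label{fact}
\K=(\pi f^T\I)(V\I g)\in\SP_3 .
\end{equation}

For general $M\in\HH$ the matrix $\Gamma$ need not have a limit at infinity, already when $r=1$. We replace
the normalization by a condition of finite energy.

\begin{problem}\label{prob}
Given $M\in\HH$, find an almost everywhere invertible matrix $\Gamma$ with
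$\Gamma^{\pm1}\in W^{1,4/3}_{loc}(\C)$ such that
\[
\db\Gamma=\Gamma M,\qquad A:=\Gamma^{-1}\pa\Gamma\in\HH .
\]
\end{problem}

Since $W^{1,4/3}_{loc}\subset L^4_{loc}$, the product of two functions of this class lies in
$W^{1,1}_{loc}$ and obeys the Leibniz rule.

\begin{lemma}\label{lem:growth}
Let $\Gamma$ solve Problem~\ref{prob}, with $\|M\|+\|A\|\le L$. Let $h=\log(1+|\Gamma^{\pm1}|)$, and let
$h_R$ be its mean over $B_R$. Then for $1\le p<\infty$ and $R\ge1$
\begin{equation}\label{growth}
\Big(\frac1{\pi R^2}\iint_{B_R}|\Gamma^{\pm1}|^p\Big)^{1/p}\le c(p,L)\exp\big(h_1+cL\sqrt{\log R}\,\big).
\end{equation}
The solution is unique up to multiplication on the left by a constant matrix. If $M$ has compact support,
$\Gamma^{\pm1}$ is holomorphic at infinity, so there is exactly one solution with $\Gamma(\infty)=\1$.
\end{lemma}

\begin{proof}
The equations give $|\nabla h|\le c(|M|+|A|)$, so $\|\nabla h\|\le cL$. By Trudinger's inequality \cite{T},
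which is scale invariant, the mean of $\e^{p|h-h_R|}$ over $B_R$ is bounded in terms of $p$ and $L$. By the
Cauchy--Schwarz inequality, the means of $h$ over the circles of radii $\rho$ and $R\rho$ differ by at most
$\|\nabla h\|\sqrt{\log R}$. Averaging in $\rho$ gives the same bound for $|h_R-h_1|$, and \eqref{growth}
follows.

The right side of \eqref{growth} is $O(R^\epsilon)$ for every $\epsilon>0$. If $\wt\Gamma$ is a second
solution, then $\wt\Gamma\Gamma^{-1}$ is entire and its modulus has means $O(R^\epsilon)$, so it is
constant. If $M$ has compact support, then $\Gamma^{\pm1}$ is holomorphic for large $|z|$. It is
$O(|z|^\epsilon)$ by the mean value property, so the singularity at infinity is removable.
\end{proof}

Suppose $M$ is bounded and compactly supported. A continuous invertible solution of \eqref{dbar} then
satisfies $\pa\Gamma=\BB(\Gamma M)\in L^2$. Conversely, solutions of Problem~\ref{prob} are continuous,
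because $\db\Gamma\in L^4_{loc}$. So in this case Problem~\ref{prob} is the problem of \cite{BGO}.

\begin{theorem}\label{thm:res}
If Problem~\ref{prob} has a solution $\Gamma$, then $\id-\K$ is invertible. On bounded compactly supported
functions, the resolvent $(\id-\K)^{-1}-\id$ acts by the kernel
\begin{equation}\label{res}
R(z,w)=\frac{f^T(z)\,\Gamma^T(z)\,\Gamma^{-T}(w)\,g(w)}{z-w},\qquad \Gamma^{-T}:=(\Gamma^T)^{-1}.
\end{equation}
\end{theorem}

\begin{proof}
Let $\psi\in L^2$ satisfy $\psi-\K\psi=\varphi$, with $\varphi$ bounded and compactly supported. Put
$y=\pi\CC(g\psi)\in L^4\cap W^{1,4/3}_{loc}$. Then $\psi=\varphi+f^Ty$ and $\db y=M^Ty+\pi g\varphi$. Since
$\db\Gamma^{-T}=-\Gamma^{-T}M^T$, the function
\[
\Gamma^{-T}y-\pi\,\CC(\Gamma^{-T}g\varphi)
\]
is entire. By H\"older's inequality and \eqref{growth}, the mean of its modulus over $B_R$ is
$O(R^{\epsilon-1/2})$. It therefore vanishes, and $\psi-\varphi=\pi f^T\Gamma^T\CC(\Gamma^{-T}g\varphi)$.
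The case $\varphi=0$ shows that $\id-\K$ is injective, hence invertible because $\K$ is compact. The general
case gives \eqref{res}.
\end{proof}

The converse is part of Theorem~\ref{thm:main}.

\section{The regularized determinant}\label{s3}

For $T\in\SP_p$ with nonzero eigenvalues $\kappa_j$, repeated according to algebraic multiplicity, let
\[
{\det}_p(\id-T)=\prod_j(1-\kappa_j)\exp\Big(\kappa_j+\dots+\frac{\kappa_j^{p-1}}{p-1}\Big).
\]
This is an entire function on $\SP_p$ \cite[Chapter 9]{Si}. Where it does not vanish,
\begin{equation}\label{jacobi}
\delta\log{\det}_3(\id-T)=-\Tr\big(T^2(\id-T)^{-1}\delta T\big).
\end{equation}
Let $T_M=V\I M^T\I$, acting on $L^2(\C)\otimes\C^r$. We define
\begin{equation}\label{tau}
\tau(M):={\det}_3(\id-T_M)\,\exp\Big(-\frac1{2\pi}\iint\tr(M\,\BB M)\Big).
\end{equation}

\begin{theorem}\label{thm:det}
The function $\tau$ is entire on $\HH$. For every factorization $M=\pi fg^T$ with $f,g\in L^4$, the zeros of
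$\lambda\mapsto\tau(\lambda M)$ are the reciprocals of the nonzero eigenvalues of $\K$, and their orders are
the algebraic multiplicities. Moreover
\begin{equation}\label{pv}
\tau(M)=\lim_{\varepsilon\to0}{\det}_2(\id-\K_\varepsilon).
\end{equation}
If $\K$ is Hilbert--Schmidt, as it is in \cite{BGO}, then $\tau(M)=\det_2(\id-\K)$.
\end{theorem}

\begin{proof}
We have $T_M=(V\I g)(\pi f^T\I)$. With the factorization given in Section~\ref{s2}, \eqref{cwikel} yields
$\|T_M\|_{\SP_3}\le c\|M\|$. Since $T_M$ is linear in $M$, the function $\tau$ is entire. For any
factorization, $T_M$ and $\K$ are products of the same two bounded operators in opposite orders, by
\eqref{fact}. They therefore have the same nonzero eigenvalues with the same multiplicities. This proves the
statement about the zeros, and gives $\det_3(\id-T_M)=\det_3(\id-\K)$.

The operator $\K_\varepsilon$ is Hilbert--Schmidt by Young's inequality. In polar coordinates one finds that
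the truncated Cauchy kernel has Fourier transform $2j_\varepsilon(\xi)/(i\xi)$, where
$j_\varepsilon=J_0(\varepsilon|\xi|)-J_0(|\xi|/\varepsilon)$ and $J_0$ is the Bessel function. Thus
$\K_\varepsilon=(\pi f^T\I)\,j_\varepsilon\,(V\I g)$. The multipliers $j_\varepsilon$ are uniformly bounded
and tend strongly to $\id$, so $\K_\varepsilon\to\K$ in $\SP_3$. Also
\[
\Tr\K_\varepsilon^2=-\frac1{\pi^2}\iint\!\!\iint_{\varepsilon<|z-w|<1/\varepsilon}
\frac{\tr\big(M(z)M(w)\big)}{(z-w)^2}=\frac1\pi\iint\tr(M\,\BB_\varepsilon M).
\]
Now \eqref{pv} follows from $\det_2(\id-T)=\det_3(\id-T)\,\e^{-\frac12\Tr T^2}$. If $\K\in\SP_2$, then
$\K_\varepsilon\to\K$ in $\SP_2$ by dominated convergence, which gives the last claim.
\end{proof}

\subsection{The Malgrange one form}

We begin with smooth data. The cancellation that \eqref{nil} provides in \cite{BGO} is supplied here by the
terms subtracted in $\det_3$.

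\begin{proposition}\label{prop:smooth}
Let $M\in C_c^\infty$ and $\tau(M)\ne0$. Then \eqref{dbar} has a smooth invertible solution, and
\begin{equation}\label{var}
\frac{\d}{\d s}\log\tau(M+sN)\Big|_{s=0}=-\frac1\pi\iint\tr(AN)\qquad\text{for all }N\in\HH .
\end{equation}
\end{proposition}

\begin{proof}
By density we may take $N\in C_c^\infty$. Let $B$ be a disc containing the supports of $M$ and $N$, and let
$\CC_B=\chi_B\CC\chi_B\in\SP_3$. Choose $f=\chi_B\1/\pi$ and $g=M^T$, so that $\K=\CC_BM^T$.

Since $\id-\K$ is invertible, the equation $\Gamma^T=\1+\CC(M^T\Gamma^T)$ has a solution in $L^2(B)$. The
same equation extends it to $\C$, and it is smooth by elliptic regularity. The function
$\e^{-\CC\tr M}\det\Gamma$ is entire and tends to $1$, so $\Gamma$ is invertible.

For $h\in L^2(B)$, the function $y=\Gamma^T\CC(\Gamma^{-T}h)$ satisfies $\db y=M^Ty+h$ and vanishes at
infinity. Hence $y-\CC(M^Ty)=\CC h$. This means that $\mathcal G=(\id-\K)^{-1}\CC_B$ has kernel
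$\Gamma^T(z)\Gamma^{-T}(w)/(\pi(z-w))$ on $B\times B$. By \eqref{jacobi}, the derivative of $\log\det_3$ in
the direction $N$ is $-\Tr(\mathcal WN^T)$, where
\[
\mathcal W=\K^2\mathcal G=\mathcal G-\CC_B-\CC_BM^T\CC_B\in\SP_1 .
\]
Computing the last kernel by partial fractions, we find that the kernel $W$ of $\mathcal W$ is given by
\[
W(z,w)^T=\frac{\Gamma^{-1}(w)\Gamma(z)-\1-\CC M(z)+\CC M(w)}{\pi(z-w)} .
\]
Expand the numerator at $z=w$. The coefficient of $\bar z-\bar w$ is $M-M=0$, and the coefficient of $z-w$
is $A-\BB M$. So $W$ is continuous, and $W(z,z)^T=(A-\BB M)(z)/\pi$. The trace of a trace class operator
with continuous kernel is the integral of the kernel along the diagonal \cite{Br}. Therefore
\[
-\Tr(\mathcal WN^T)=-\frac1\pi\iint\tr\big((A-\BB M)N\big).
\]
The exponential factor in \eqref{tau} contributes $-\frac1\pi\iint\tr\big((\BB M)N\big)$, and the sum of the
two terms is \eqref{var}.
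\end{proof}

The passage to general $M$ rests on the next lemma, proved in Appendix~\ref{appA}.

\begin{lemma}\label{lem:approx}
Let $\tau(M)\ne0$, and let $M_n\in C_c^\infty$ tend to $M$ in $\HH$. Along a subsequence, Problem~\ref{prob}
has solutions $\Gamma_n$ for $M_n$ and $\Gamma$ for $M$ such that $\Gamma_n\to\Gamma$ almost everywhere and
$A_n\to A$ in $\HH$.
\end{lemma}

\begin{theorem}\label{thm:main}
For every $M=\pi fg^T\in\HH$ the following are equivalent:
\begin{enumerate}
\item[(i)] Problem~\ref{prob} has a solution;
\item[(ii)] $\id-\K$ is invertible;
\item[(iii)] $\tau(M)\ne0$.
\end{enumerate}
When they hold, so does \eqref{var}, that is, $\delta\log\tau=\omega$. Moreover, as distributions,
\begin{equation}\label{flat}
[M,A]=\pa M-\db A .
\end{equation}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:res} gives (i)$\Rightarrow$(ii), Theorem~\ref{thm:det} gives (ii)$\Leftrightarrow$(iii), and
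Lemma~\ref{lem:approx} gives (iii)$\Rightarrow$(i). The matrix $A$ does not depend on the choice of solution.
For $M_n$, formula \eqref{var} is Proposition~\ref{prop:smooth}, and \eqref{flat} is the identity
$\pa\db\Gamma_n=\db\pa\Gamma_n$. Both pass to the limit, since $M_n\to M$ and $A_n\to A$ in $\HH$.
\end{proof}

Thus $\omega$ is closed, and $\exp\int\omega$ is single valued and extends holomorphically across the set
where the $\db$-problem has no solution.

\section{Sharp bounds}\label{s4}

\subsection{The modulus of the $\tau$-function}

Every invertible matrix factors uniquely as $bu$, where $u$ is unitary and $b$ is upper triangular with
positive diagonal. The two factors depend smoothly on the matrix.

\begin{theorem}\label{thm:gauss}
Let $M\in\HH$ with $\tau(M)\ne0$. Factor a solution of Problem~\ref{prob} pointwise as $\Gamma=bu$, and put
$Q=u(M+A^*)u^{-1}$. Then
\begin{equation}\label{deficit}
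\|M\|^2-\pi\log|\tau(M)|^2=\sum_{j<k}\|Q_{jk}\|^2+\frac12\sum_j\|Q_{jj}\|^2 .
\end{equation}
Consequently $|\tau(M)|\le\exp(\|M\|^2/2\pi)$ for all $M\in\HH$. Equality holds if and only if
$M=u^{-1}\db u$ for some $u:\C\to U(r)$ with $\nabla u\in L^2$.
\end{theorem}

\begin{proof}
Suppose first that $M\in C_c^\infty$. The zeros of $\lambda\mapsto\tau(\lambda M)$ are isolated, so there is
a smooth path $\lambda(s)$, $0\le s\le1$, from $0$ to $1$ that avoids them. Let $\Gamma_s$ be the solution
for $M_s=\lambda(s)M$ with $\Gamma_s(\infty)=\Gamma(\infty)$. By its construction in
Proposition~\ref{prop:smooth} and elliptic regularity, $\Gamma_s(z)$ is smooth on $[0,1]\times\C P^1$. Note
that $\Gamma_0$ is constant.

For any smooth map $\gamma:[0,1]\times\C P^1\to GL_r(\C)$ put
\[
\theta[\gamma]=2\re\iint\tr\Big(\big(\gamma^{-1}\pa\gamma+(\gamma^{-1}\db\gamma)^*\big)\,
\pa_s(\gamma^{-1}\db\gamma)\Big).
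\]
By \eqref{var},
\begin{equation}\label{th1}
\theta[\Gamma_s]=\frac{\d}{\d s}\Big(\|M_s\|^2-\pi\log|\tau(M_s)|^2\Big).
\end{equation}

We claim that $\theta[\gamma]$ depends only on $H=\gamma\gamma^*$. With $Y=(\pa_s\gamma)\gamma^{-1}$ we have
\begin{equation}\label{ids}
\gamma^{-1}\pa\gamma+(\gamma^{-1}\db\gamma)^*=\gamma^{-1}(\pa H)H^{-1}\gamma,\qquad
\pa_s(\gamma^{-1}\db\gamma)=\gamma^{-1}(\db Y)\gamma,\qquad \pa_sH=YH+HY^* .
\end{equation}
Also $\db\big((\pa H)H^{-1}\big)=ZH^{-1}$, where $Z=\pa\db H-(\pa H)H^{-1}\db H$ is Hermitian. Stokes'
theorem on $\C P^1$ gives
\[
\theta[\gamma]=-2\re\iint\tr(ZH^{-1}Y)=-\iint\tr\big(H^{-1}ZH^{-1}\pa_sH\big),
\]
which proves the claim.

Write $\Gamma_s=b_su_s$. By the claim, $\theta[\Gamma_s]=\theta[b_s]$. Let $\e^{\phi_j}$ be the diagonal
entries of $b_s$. The matrices $b_s^{-1}\pa b_s$ and $b_s^{-1}\db b_s$ are upper triangular, with diagonal
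entries $\pa\phi_j$ and $\db\phi_j$. Since the $\phi_j$ are real,
\begin{equation}\label{th2}
\theta[b_s]=\frac{\d}{\d s}\Big(\sum_j\|\db\phi_j\|^2+\|b_s^{-1}\db b_s\|^2\Big).
\end{equation}
Integrating \eqref{th1} and \eqref{th2} over $[0,1]$, we find that the left side of \eqref{deficit} equals
$\sum_j\|\db\phi_j\|^2+\|b^{-1}\db b\|^2$. The first identity in \eqref{ids}, applied to $\Gamma$ and to $b$,
gives $Q=b^{-1}\db b+(b^{-1}\pa b)^*$. Hence $Q_{jk}=(b^{-1}\db b)_{jk}$ for $j<k$, and $Q_{jj}=2\db\phi_j$.
This proves \eqref{deficit} for smooth $M$.

For general $M$ we use Lemma~\ref{lem:approx}. After multiplying the $\Gamma_n$ on the left by one constant
matrix, we may assume that they converge to the given $\Gamma$. Then $u_n\to u$ almost everywhere and
$M_n+A_n^*\to M+A^*$ in $\HH$. So $Q_n\to Q$ in $\HH$ by dominated convergence, and \eqref{deficit} follows.

If equality holds in the bound, then $M$ minimizes the left side of \eqref{deficit}. The differential of that
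function is $N\mapsto2\re\iint\tr((M^*+A)N)$, so $A=-M^*$. By \eqref{ids} the matrix $\Gamma\Gamma^*$ is then
constant, and we can normalize $\Gamma$ to be unitary. Conversely, a unitary $u$ with $\nabla u\in L^2$
solves Problem~\ref{prob} for $M=u^{-1}\db u$, and $A=-M^*$. Thus $Q=0$.
\end{proof}

\subsection{Eigenvalues and harmonic maps}

By a \emph{harmonic map} we mean a smooth $u:\C\to U(r)$ with $\nabla u\in L^2$ and
\begin{equation}\label{harm}
\pa(u^{-1}\db u)+\db(u^{-1}\pa u)=0 .
\end{equation}
By H\'elein's theorem \cite{H}, a weak solution with $\nabla u\in L^2$ is automatically smooth.

\begin{theorem}\label{thm:eig}
Let $M=\pi fg^T\in\HH$. Let $\kappa_1,\dots,\kappa_k$, $k\ge1$, be nonzero eigenvalues of $\K$, each repeated
at most as often as its algebraic multiplicity. Then
\begin{equation}\label{eig}
|\kappa_1+\dots+\kappa_k|^2\le\frac k\pi\,\|M\|^2 .
\end{equation}
Equality holds if and only if the $\kappa_j$ exhaust the nonzero eigenvalues, with multiplicity, and
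\begin{equation}\label{ext}
M=\frac\kappa2\,u^{-1}\db u,\qquad\kappa\in\C\setminus\{0\},\quad u\text{ a nonconstant harmonic map}.
\end{equation}
For every $M$ of the form \eqref{ext}, the number $m=\|u^{-1}\db u\|^2/4\pi$ is a positive integer, and
\begin{equation}\label{tauharm}
\tau(\lambda M)=(1-\kappa\lambda)^m\,\e^{m\kappa\lambda}.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: a sum rule.} Put $a=\|M\|^2/\pi$ and consider the entire function
\[
F(w)=\tau\big((1-w)M\big)\,\e^{-a(1-w)} .
\]
Theorem~\ref{thm:gauss} gives
\begin{equation}\label{F}
\log|F(w)|\le\frac a2|1-w|^2-a\re(1-w)=\frac a2\big(|w|^2-1\big).
\end{equation}
Since $\tau(\lambda M)=1+O(\lambda^2)$, we have $F(1)=1$ and $F'(1)=a$. The zeros of $F$ are the points
$w_\nu=1-1/\nu$, where $\nu$ runs over the nonzero eigenvalues of $\K$ with multiplicity. We have $|w_\nu|<1$
exactly when $\re\nu>1/2$, and there are finitely many such $\nu$. Let
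\[
\Pi(w)=\prod_{\re\nu>1/2}\frac{1-\bar w_\nu}{1-w_\nu}\cdot\frac{w-w_\nu}{1-\bar w_\nu w},\qquad
\Pi'(1)=\sum_{\re\nu>1/2}\frac{1-|w_\nu|^2}{|1-w_\nu|^2}=\sum_\nu(2\re\nu-1)_+ .
\]
The quotient $\Phi=F/\Pi$ is holomorphic near the closed unit disc, and $\Phi(1)=1$. By \eqref{F} and the
maximum principle, $|\Phi|\le1$ on the disc. We now argue as in Julia's lemma. Harnack's inequality gives
$\re(1-\Phi(w))\ge\frac{1-w}{1+w}\re(1-\Phi(0))$ for $0<w<1$. Dividing by $1-w$ and letting $w\to1$, we get
\[
a-\Pi'(1)=\Phi'(1)\ge\tfrac12\re\big(1-\Phi(0)\big)\ge0 .
\]
Therefore
\begin{equation}\label{sumrule}
\sum_\nu(2\re\nu-1)_+\le\frac{\|M\|^2}\pi ,
\end{equation}
and equality forces $\Phi\equiv1$.

If $\Phi\equiv1$, then $\Pi=F$ is entire, so every $w_\nu$ in the product is $0$. Thus $F=w^m$ for an integer
$m$, and $m=F'(1)=a$. Equivalently,
\begin{equation}\label{rigid}
\tau(\lambda M)=(1-\lambda)^m\e^{m\lambda},\qquad\|M\|^2=\pi m .
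\end{equation}

\emph{Step 2: proof of \eqref{eig}.} If $\sum\kappa_j=0$, the inequality is strict because $M\ne0$.
Otherwise, multiply $M$ by a complex constant so that $\sum\kappa_j=k$. Then \eqref{sumrule} gives
$k=\sum_j(2\re\kappa_j-1)\le a$, which is \eqref{eig}. If equality holds, then \eqref{rigid} holds with
$m=k$, and the $\kappa_j$ exhaust the nonzero eigenvalues.

\emph{Step 3: \eqref{rigid} holds if and only if $M=\frac12u^{-1}\db u$ with $u$ harmonic.} On the circle
$|1-\lambda|=1$ we have $|\lambda|^2=\lambda+\bar\lambda$. For such $\lambda$, equation \eqref{flat} for the
pair $(\lambda M,-\bar\lambda M^*)$ reads
\begin{equation}\label{loop}
\lambda\,\mathcal Z+\bar\lambda\,\mathcal Z^*=0,\qquad\mathcal Z=\pa M+[M,M^*].
\end{equation}

Assume \eqref{rigid}. Then $\lambda M$ gives equality in Theorem~\ref{thm:gauss} for every $\lambda$ on the
circle. Hence its matrix $A$ is $-\bar\lambda M^*$, and \eqref{loop} holds. Taking $\lambda=2$ and
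$\lambda=1+i$ gives $\mathcal Z=0$. The value $\lambda=2$ also provides a unitary $u$ with
$u^{-1}\db u=2M$ and $u^{-1}\pa u=-2M^*$. Equation \eqref{harm} for $u$ says that
$\mathcal Z-\mathcal Z^*=0$, so $u$ is harmonic.

Conversely, let $M=\frac12u^{-1}\db u$ with $u$ harmonic. Equation \eqref{flat} for $u$ gives
$\mathcal Z+\mathcal Z^*=0$, and \eqref{harm} gives $\mathcal Z-\mathcal Z^*=0$. So \eqref{loop} holds on the
whole circle. This says that the smooth anti-Hermitian connection
$\lambda M\,\d\bar z-\bar\lambda M^*\d z$ is flat. It therefore equals $u_\lambda^{-1}\d u_\lambda$ for some
$u_\lambda:\C\to U(r)$, and $\nabla u_\lambda\in L^2$. By Theorem~\ref{thm:gauss}, equality holds in
\eqref{F} for $|w|=1$. Then $\Phi$ has no zeros in the closed disc and has modulus one on its boundary. So
$\Phi\equiv1$, and \eqref{rigid} follows.

Undoing the rescaling, we see that equality in \eqref{eig} implies \eqref{ext}, and that \eqref{ext} implies
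\eqref{tauharm}. In the latter case the only nonzero eigenvalue is $\kappa$, its multiplicity is $m$, and
$\|M\|^2=\pi m|\kappa|^2$. So \eqref{eig} is an equality for $k=m$.
\end{proof}

The integrality of $m$ is the quantization of the energy of harmonic two-spheres in $U(r)$, due to Valli
\cite{V}. The proof above obtains it as the order of a zero of $\tau$.

\begin{corollary}\label{cor}
A closed half-plane at distance $s>0$ from the origin contains at most $\|M\|^2/(\pi s^2)$ eigenvalues of
$\K$, counted with algebraic multiplicity. Problem~\ref{prob} is solvable whenever $\|M\|^2<\pi$. If
$\|M\|^2=\pi$, it is unsolvable exactly when $M=\frac12u^{-1}\db u$ with $u$ harmonic.
\end{corollary}

\begin{proof}
The sum of $k$ numbers in such a half-plane has modulus at least $ks$, so the first claim follows from
\eqref{eig}. By Theorem~\ref{thm:main} the problem is unsolvable exactly when $1$ is an eigenvalue of $\K$.
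The other claims are the case $k=1$ of Theorem~\ref{thm:eig}.
\end{proof}

\begin{remark}[Sharpness]\rm
Let $r=2$; for larger $r$, pad the matrices with zeros. Let $P_k$ be the orthogonal projection onto the vector
$(1,\bar z^k)^T$. The map $u=\1-2P_k$ is a standard harmonic map \cite{U}, and
$M=\frac12u^{-1}\db u=-\db P_k$ has $\|M\|^2=\pi k$. So \eqref{eig} is attained for every $k$. For $k=1$ we
may take
\[
f=\frac{(z,-1)^T}{\sqrt\pi\,(1+|z|^2)},\qquad g=\frac{(1,z)^T}{\sqrt\pi\,(1+|z|^2)},\qquad
\frac{f^T(z)g(w)}{z-w}=\frac1{\pi(1+|z|^2)(1+|w|^2)} .
\]
Then $\K$ is a projection of rank one, which confirms directly that
$\tau(\lambda M)=(1-\lambda)\e^\lambda$.

These $f,g$ satisfy \eqref{nil}. After restriction to $B_R$, both the eigenvalue and $\|M\|^2/\pi$ become
$R^2/(1+R^2)$. Dividing $M$ by this number gives an unsolvable problem in the class of \cite{BGO} with
$\|M\|^2=\pi(1+R^{-2})$. So the constant $\pi$ is optimal in that class too.

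Finally, the dilation $M(z)\mapsto\varrho M(\varrho z)$, $\varrho>0$, preserves solvability and multiplies the
$L^p$ norm by $\varrho^{1-2/p}$. Hence $p=2$ is the only exponent for which a small $L^p$ norm guarantees a
solution.
\end{remark}

\section{$\tau(\bt)$ as an $r$-component KP $\tau$-function}\label{s5}

Let $M_0\in\HH$ vanish for $|z|>\rho_0$, and fix $\rho>\rho_0$. The times $\bt=(t^{(\alpha)}_j)$, with
$1\le\alpha\le r$ and $j\ge1$, range over the Banach space defined by $\sum|t^{(\alpha)}_j|\rho^j<\infty$. Put
\[
\xi_\alpha(z,\bt)=\sum_{j\ge1}t_j^{(\alpha)}z^j,\qquad\Xi=\mathrm{diag}(\xi_1,\dots,\xi_r),\qquad
M(\bt)=\e^{\Xi}M_0\e^{-\Xi},\qquad\tau(\bt)=\tau(M(\bt)).
\]
By Theorem~\ref{thm:det}, $\tau(\bt)$ is entire. Where it does not vanish, we normalize the solution by
$\Gamma(z,\bt)=\1+\Gamma_1(\bt)/z+O(z^{-2})$ and define
\[
\tau_{\alpha\alpha}=\tau,\qquad\tau_{\alpha\beta}=\tau\cdot(\Gamma_1)_{\alpha\beta}\quad(\alpha\ne\beta).
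\]
These functions extend to entire functions of $\bt$ and $M_0$. Indeed, by \eqref{var} the matrix $\tau A$ is
$-\pi$ times the gradient of $\tau$ for the pairing $\iint\tr(XY)$, so it is an entire $\HH$-valued function.
Since $A=-\Gamma_1/z^2+O(z^{-3})$, we recover $\tau\Gamma_1$ by integrating $\tau A$ against a fixed bounded
function on an annulus.

For $|\zeta|>\rho$, let $[\zeta^{-1}]_\beta$ be the point with $t^{(\beta)}_j=1/(j\zeta^j)$ and all other times
zero. The next lemma is proved in Appendix~\ref{appB}.

\begin{lemma}\label{lem:miwa}
Let $\tau(\bt)\ne0$ and $|\zeta|>\rho$, and put $\ell_\beta=-\CC\big((M_0)_{\beta\beta}\big)$. Then
\begin{align}
\tau_{\alpha\beta}(\bt-[\zeta^{-1}]_\beta)&=\e^{\ell_\beta(\zeta)}\,\zeta^{1-\delta_{\alpha\beta}}\,
\tau(\bt)\,\Gamma_{\alpha\beta}(\zeta,\bt),\label{miwa-}\\
\tau_{\beta\alpha}(\bt+[\zeta^{-1}]_\beta)&=\e^{-\ell_\beta(\zeta)}\,(-\zeta)^{1-\delta_{\alpha\beta}}\,
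\tau(\bt)\,(\Gamma^{-1})_{\beta\alpha}(\zeta,\bt).\label{miwa+}
\end{align}
\end{lemma}

\begin{theorem}\label{thm:KP}
Suppose that $\bt-\bs$ has finitely many nonzero entries, and let $R>\rho$. Then for all $\alpha,\beta$
\begin{equation}\label{hirota}
\sum_{\nu=1}^r(-1)^{\delta_{\nu\beta}}\oint_{|z|=R}z^{\delta_{\alpha\nu}+\delta_{\nu\beta}-2}\,
\e^{\xi_\nu(z,\bt-\bs)}\,\tau_{\alpha\nu}(\bt-[z^{-1}]_\nu)\,\tau_{\nu\beta}(\bs+[z^{-1}]_\nu)\,\d z=0 .
\end{equation}
In particular, $\tau$ satisfies the Hirota bilinear relation of the KP hierarchy in each family
$\bt^{(\alpha)}$ separately.
\end{theorem}

\begin{proof}
If $\tau(\bt)\tau(\bs)\ne0$, the matrix $\Gamma(z,\bt)\e^{\Xi(z,\bt-\bs)}\Gamma^{-1}(z,\bs)$ is annihilated by
$\db$, so it is entire. The integral of its $(\alpha,\beta)$ entry over $|z|=R$ therefore vanishes. By
Lemma~\ref{lem:miwa} this is \eqref{hirota}, since the factors $\e^{\pm\ell_\nu}$ cancel. If
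$\tau(\bt)\tau(\bs)=0$, replace $M_0$ by $\lambda M_0$. The product vanishes only for isolated $\lambda$, so
we may let $\lambda\to1$.

Finally, let $\alpha=\beta$, and let $\bt$ and $\bs$ differ only in the family $\alpha$. The integrands with
$\nu\ne\alpha$ are then holomorphic for $|z|>\rho$ and $O(z^{-2})$, so they contribute nothing. The remaining
term is the Hirota relation.
\end{proof}

Up to the usual signs in the definition of $\tau_{\alpha\beta}$, \eqref{hirota} is the bilinear identity of the
$r$-component KP hierarchy \cite{DJKM}. The link between this hierarchy and $\db$-problems is classical (see
\cite{BK}), and the argument above follows the one in \cite{BGO}. The theorem in \cite{BGO} is the case of
$r=2$, smooth traceless $M_0$ and one family of times. What is gained here is that the data may be arbitrary
in $L^2$, and that the solution is an entire determinant obeying \eqref{bounds}.

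\section{Conclusions}

The correspondence between integrable operators and $\db$-problems needs no algebraic condition on $f$ and
$g$, once the trace of $\K^2$ is read as a principal value. The $L^2$ norm of $M$ then controls the
determinant, the eigenvalues and the solvability of the problem, each with an optimal constant.

We have not treated the mixed $\db$ and Riemann--Hilbert problems proposed in \cite{BGO}, or the higher genus
setting of \cite{BR}. We also do not know whether the count in Corollary~\ref{cor} remains true when the
half-plane is replaced by the region $|\kappa|\ge s$. Jensen's formula and Theorem~\ref{thm:gauss} give this
with an extra factor $\e$.

\appendix
\section{Proof of Lemma~\ref{lem:approx}}\label{appA}

For large $n$ we have $\tau(M_n)\ne0$, so Proposition~\ref{prop:smooth} provides smooth solutions $\Gamma_n$.
By \eqref{var}, the matrix $-A_n/\pi$ represents the differential of $\log\tau$ at $M_n$. The differential of a
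holomorphic function on $\HH$ is continuous in norm. Hence $A_n$ converges in $\HH$ to some $A$.

It remains to normalize $\Gamma_n$. Let $v_n=|M_n|+|A_n|$, which is bounded in $L^2$. For $a,z\in B_1$, let
$d_n(a,z)$ be the arclength integral of $v_n$ over the segment $[a,z]$. Parametrize the segment as
$(1-s)a+sz$. Integrating first in $z$ when $s\ge\frac12$, and first in $a$ when $s<\frac12$, we get
\[
\iint_{B_1}\!\iint_{B_1}d_n(a,z)\,\d^2z\,\d^2a\le c\iint_{B_1}v_n .
\]
So there are points $a_n\in B_1$ for which $\iint_{B_1}d_n(a_n,z)\,\d^2z$ stays bounded. Multiply $\Gamma_n$ on
the left by a constant so that $\Gamma_n(a_n)=\1$. This does not change $A_n$. Gronwall's inequality along
segments gives
\[
|\Gamma_n^{\pm1}(z)|\le\sqrt r\,\e^{d_n(a_n,z)},\qquad z\in B_1 .
\]
The means of $\log(1+|\Gamma_n^{\pm1}|)$ over $B_1$ are therefore bounded. By \eqref{growth},
$\Gamma_n^{\pm1}$ is bounded in $L^p_{loc}$ for every $p<\infty$. Since
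$|\nabla\Gamma_n^{\pm1}|\le c\,v_n|\Gamma_n^{\pm1}|$, it is also bounded in $W^{1,4/3}_{loc}$.

By Rellich's theorem, along a subsequence both $\Gamma_n$ and $\Gamma_n^{-1}$ converge almost everywhere and in
every $L^p_{loc}$, $p<\infty$. The limits lie in $W^{1,4/3}_{loc}$ and are inverse to each other; call them
$\Gamma^{\pm1}$. The equations $\db\Gamma_n=\Gamma_nM_n$ and $\pa\Gamma_n=\Gamma_nA_n$ pass to the limit in
$L^{4/3}_{loc}$. Thus $\Gamma$ solves Problem~\ref{prob}, and $\Gamma^{-1}\pa\Gamma=A$. \qed

\section{Proof of Lemma~\ref{lem:miwa}}\label{appB}

Both sides of \eqref{miwa-} and \eqref{miwa+} are holomorphic in $|\zeta|>\rho$. So it suffices to take
$|\zeta|$ large, in which case $\tau$ does not vanish at the shifted times. A tilde will denote evaluation at
$\wt\bt=\bt-[\zeta^{-1}]_\beta$. Let $E=e_\beta e_\beta^T$ and $\Lambda(z)=\1-(z/\zeta)E$. Then
$\wt M=\Lambda M\Lambda^{-1}$.

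\paragraph{The shifted solution.}
Whenever $\tau\wt\tau\ne0$, the matrix $U=\wt\Gamma\Lambda\Gamma^{-1}$ is entire. Its expansion at infinity
gives
\[
U(z)=\1-\frac z\zeta E-\frac{\wt\Gamma_1E-E\Gamma_1}\zeta .
\]
Let $y=e_\beta^T\wt\Gamma^{-1}(\zeta)$. Since $\Lambda(\zeta)=\1-E$, we have $U(\zeta)\Gamma(\zeta)e_\beta=0$
and $yU(\zeta)=0$. For $\alpha\ne\beta$, the $\alpha$-th components of these two equations are
\begin{equation}\label{B1}
\zeta\,\Gamma_{\alpha\beta}(\zeta)=(\wt\Gamma_1)_{\alpha\beta}\,\Gamma_{\beta\beta}(\zeta),\qquad
\zeta\,y_\alpha=-y_\beta\,(\Gamma_1)_{\beta\alpha}.
\end{equation}
Moreover $yU(z)=(1-z/\zeta)\,yE$. Multiplying $(1-z/\zeta)\wt\Gamma(z)e_\beta=U(z)\Gamma(z)e_\beta$ by $y$, we
obtain $y\wt\Gamma(z)e_\beta=y_\beta\Gamma_{\beta\beta}(z)$. This identity and its $z$-derivative, evaluated at
$z=\zeta$, give
\begin{equation}\label{B2}
y_\beta\,\Gamma_{\beta\beta}(\zeta)=1,\qquad
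\wt A_{\beta\beta}(\zeta)=\pa_\zeta\log\Gamma_{\beta\beta}(\zeta).
\end{equation}

\paragraph{The shifted $\tau$-function.}
We have $\pa_\zeta\wt M=[X,\wt M]$, where $X(z)=\big(\frac1{\zeta-z}-\frac1\zeta\big)E$ is holomorphic near
$\overline{B_\rho}$. Take $\eta\in C_c^\infty(B_\rho)$ equal to $1$ near $\overline{B_{\rho_0}}$. Use
\eqref{var}, and test \eqref{flat} against $\eta X$:
\begin{align*}
\pa_\zeta\log\wt\tau&=-\frac1\pi\iint\tr\big(\eta X[\wt M,\wt A]\big)
=\frac1\pi\iint\tr\big((\pa X)\wt M\big)-\frac1\pi\iint(\db\eta)\tr(X\wt A)\\
&=\frac1\pi\iint\frac{(M_0)_{\beta\beta}(z)}{(\zeta-z)^2}\,\d^2z
+\frac1{2\pi i}\oint_{|z|=\rho}\tr(X\wt A)\,\d z
=\ell_\beta'(\zeta)+\wt A_{\beta\beta}(\zeta).
\end{align*}
In the second line we used that $\wt A$ is holomorphic for $|z|>\rho_0$ and is $O(z^{-2})$ at infinity. Now
insert \eqref{B2} and integrate from $\zeta=\infty$. This gives
\begin{equation}\label{B3}
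\wt\tau=\e^{\ell_\beta(\zeta)}\,\tau\,\Gamma_{\beta\beta}(\zeta),
\end{equation}
which is \eqref{miwa-} for $\alpha=\beta$. The first equation in \eqref{B1} then gives \eqref{miwa-} for
$\alpha\ne\beta$.

By analytic continuation, \eqref{B3} holds for all $|\zeta|>\rho$ at every $\bt$ with $\tau(\bt)\ne0$. Whenever
$\tau\wt\tau\ne0$, equations \eqref{B1}--\eqref{B3} therefore yield
\[
\tau=\e^{-\ell_\beta(\zeta)}\,\wt\tau\,y_\beta,\qquad
\tau\,(\Gamma_1)_{\beta\alpha}=-\zeta\,\e^{-\ell_\beta(\zeta)}\,\wt\tau\,y_\alpha\quad(\alpha\ne\beta).
\]
Replacing $\bt$ by $\bt+[\zeta^{-1}]_\beta$ gives \eqref{miwa+}. \qed

\end{document}
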